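\documentclass[aps,prx,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Exact phase diagram and eigenfunction dimensions of the
log-normal Rosenzweig-Porter random matrix ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The log-normal Rosenzweig-Porter (LN-RP) ensemble is a standard model of
delocalization by rare large matrix elements, but its phase diagram has so far
rested on heuristic criteria and cavity approximations. We determine it
rigorously for all values of the disorder exponent $\gamma$ and the symmetry
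parameter $p$ off the transition lines. The localization and ergodic lines
predicted by Kravtsov, Khaymovich, Altshuler and Ioffe are correct. Between them
almost all eigenfunctions have a single fractal dimension, $D_q=D$ for all
$q\ge1/2$. For $\gamma>2$ it is strictly smaller than originally predicted, and
its jump at the Anderson transition is $p/(2-p)$. We also find a further line,
$\gamma=4/p$, which starts at the tricritical point. For $4/p<\gamma<4p$ a
finite fraction of the states has dimension one and another finite fraction has
dimension zero. The main tool is a pair of matching bounds on eigenfunctions
that hold for an arbitrary symmetric distribution of hopping.
\end{abstract}
\maketitle

\section{Introduction}

The Rosenzweig-Porter (RP) ensemble is the simplest random matrix model with a
whole phase of non-ergodic extended (NEE) states~\cite{gRP}. This phase is
established mathematically for Gaussian hopping~\cite{vSW}, and for hopping
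whose moments are all governed by one scale~\cite{Benigni,CEH}. The effective
hopping on hierarchical graphs and in many-body systems is much more broadly
distributed.

For this reason Kravtsov, Khaymovich, Altshuler and Ioffe introduced the
log-normal (LN-RP) ensemble~\cite{KKAI,Fragile}. From the Anderson and Mott
criteria they obtained localized, NEE and ergodic phases that meet at a
tricritical point. A hybridization argument gave them the dimension
$D_1=2-\gamma/\gamma_{ET}$, and the NEE states were expected to be
multifractal~\cite{KKAI,Fragile,KK}.

Later work questioned part of this picture. Biroli and Tarzia~\cite{BT} fixed
the mini-band width self-consistently in the L\'evy-RP model~\cite{Monthus},
where they predicted $D_\infty<D_1$, and applied the same argument to LN-RP.
Kutlin and Khaymovich~\cite{KuKh} solved the cavity equations in the diagonal
approximation and concluded that neither model is multifractal. All these
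results involve uncontrolled steps. To our knowledge, even the existence of the
NEE phase has not been proved in either model.

In this paper we prove the phase diagram of LN-RP and compute the dimensions of
individual eigenfunctions. The self-consistent width and the absence of
multifractality were anticipated in Refs.~\cite{BT,KuKh}. Here they become
theorems, with errors that are only powers of $\ln N$ in the underlying bounds.

We also show that the region labeled ergodic in Ref.~\cite{KKAI} consists of two
regimes. In one of them ergodic states coexist with states of dimension zero.
This bears on the question of energy-driven transitions, left open in
Ref.~\cite{Fragile}. The mechanism is the one known for L\'evy
matrices~\cite{CB,BG,ALY,ABL}. The theorems of those papers assume a fixed
power-law distribution and do not cover LN-RP, so we give direct proofs.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:phase} states the
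phase diagram. Section~\ref{sec:crit} gives criteria for arbitrary hopping. They
are applied to LN-RP in Sec.~\ref{sec:D} and to its truncated version in
Sec.~\ref{sec:tr}. Appendices~\ref{app:up} and~\ref{app:low} prove the criteria,
and Appendices~\ref{app:levy}--\ref{app:tail} treat the coexistence regime.

\section{Log-normal Rosenzweig-Porter ensemble}\label{sec:model}

Let $H$ be a real symmetric $N\times N$ matrix with independent entries on and
above the diagonal. The energies $H_{ii}=\varepsilon_i$ have a bounded,
$N$-independent density $\rho$. The off-diagonal entries are copies of a
variable $U$ whose law is symmetric under $U\to-U$ and may depend on $N$. We
write $\ell=\ln N$ and take $N$ large. Positive constants $c,C$ do not depend
on $N$.

In LN-RP, $\ln|U|$ is Gaussian with mean $-\gamma\ell/2$ and variance
$\sigma^2=p\gamma\ell/2$, where $p,\gamma>0$. Thus
\be\label{zeta}
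N\av{|U|^s}=N^{\zeta(s)},\qquad
\zeta(s)=1-\frac{\gamma s}{2}+\frac{p\gamma s^2}{4}.
\ee

For a normalized eigenfunction $\psi$ with eigenvalue $\lambda$ put
\be
D_q(\psi)=\frac{\ln\sum_i|\psi(i)|^{2q}}{(1-q)\ln N},
\ee
with $D_1$ and $D_\infty$ defined as limits. R\'enyi entropies decrease with
$q$, so
\be\label{sandwich}
\|\psi\|_\infty^{-2}\le N^{D_q(\psi)}\le\|\psi\|_1^2\le N
\qquad(1/2\le q\le\infty).
\ee
A property holds for \emph{almost all states} if the mean fraction of
eigenfunctions violating it tends to zero. Almost all states \emph{have
dimension $D$} if, for each $\delta>0$, almost all states obey
$\sup_{q\ge1/2}|D_q(\psi)-D|\le\delta$.

\section{Phase diagram of LN-RP. Four regimes meeting at $p=1$}
\label{sec:phase}

The lines predicted in Ref.~\cite{KKAI} are
\be
\gamma_{AT}=\begin{cases}4/(2-p),&p<1,\\4p,&p\ge1,\end{cases}\qquad
\gamma_{ET}=\begin{cases}1/(1-p),&p<1/2,\\4p,&p\ge1/2.\end{cases}
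\ee

\begin{theorem}\label{main}
The LN-RP ensemble has the following regimes.
\begin{enumerate}
\item[(i)] If $\gamma>\gamma_{AT}$, almost all states are localized on a single
site: $\|\psi\|_1=1+o(1)$.
\item[(ii)] If $\gamma_{ET}<\gamma<\gamma_{AT}$, almost all states have
dimension
\be\label{D}
D=\begin{cases}2-\gamma(1-p),&\gamma\le2,\\[2pt]
1-\dfrac{\gamma(1-p)}2+\sqrt{p\gamma\,(1-\gamma/\gamma_{AT})},&\gamma\ge2.
\end{cases}
\ee
\item[(iii)] If $\gamma<\min(\gamma_{ET},4/p)$, almost all states have
dimension $1$.
\item[(iv)] If $4/p<\gamma<4p$, there are $c,C>0$ such that, for every
$\delta>0$ and all large $N$, a mean fraction at least $c$ of the states obeys
$\|\psi\|_\infty^2\le\ell^C/N$, and a mean fraction at least $c$ obeys
$\|\psi\|_1\le N^\delta$.
\end{enumerate}
\end{theorem}

Equation~(\ref{D}) agrees with the value $2-\gamma/\gamma_{ET}$ of
Refs.~\cite{KKAI,Fragile} for $\gamma\le2$ and is strictly smaller for
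$\gamma>2$. It tends to $1$ at $\gamma_{ET}$. At the Anderson transition it has
a square-root singularity and ends at
\be
D^{\min}=\frac{p}{2-p}\qquad(0<p<1).
\ee
For $p\le1/2$ this is half of the jump predicted in Ref.~\cite{KKAI}.

In regime (iv) the bandwidth is $B=N^{\sqrt{p\gamma}-\gamma/2+o(1)}$. We find the
ergodic states around the band center, as Refs.~\cite{KKAI,Fragile} expected.
The states of dimension zero lie at energies that are a large but fixed multiple
of $B$. By (iii), their fraction vanishes below $\gamma=4/p$. Hence four regimes
meet at $(p,\gamma)=(1,4)$.

\section{Criteria for an arbitrary distribution of hopping}\label{sec:crit}

Define the golden-rule width with a cutoff $L$, and its integral:
\be\label{Lambda}
t(L)=N\av{U^2\,\mathbf 1_{|U|\le L}},\qquad
\Lambda(\eta)=\int_\eta^\infty\frac{t(L)}{L^2}\,dL
=N\av{\min\left(\frac{U^2}{\eta},|U|\right)}.
\ee
The function $\Lambda$ interpolates between the Anderson and Mott sums of
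Ref.~\cite{KKAI}.

\begin{theorem}\label{crit}
Let $U$ have any symmetric law, and let $W\ge1$.
\begin{enumerate}
\item[(a)] If $N\av{|U|^s}\to0$ for a fixed $s\in(0,1)$, then almost all states
obey $\|\psi\|_1=1+o(1)$.
\item[(b)] If $1/N\le\eta\le1$ and $\Lambda(\eta)\le\ell^{-2}$, then on average
at most $CWN/\ell$ states with $|\lambda|<W$ violate
\be
\|\psi\|_1^2\le\ell^5N\eta.
\ee
\item[(c)] If $L>0$ and $4\ell^3LW\le t(L)\le W^2$, then with probability at
least $1-e^{-c\ell^2}$ at most $8N/\ell$ states with $|\lambda|<W$ violate
\be
\|\psi\|_\infty^2\le\frac{128\,\ell^4W^2}{N\,t(L)}.
\ee
\end{enumerate}
\end{theorem}

The proofs are in Appendices~\ref{app:up} and~\ref{app:low}. To choose $W$, note
that for $0<s\le2$ the mean fraction of eigenvalues with $|\lambda|\ge W$ is at
most
\be\label{tight}
\av{\min(\varepsilon^2/W^2,1)}+N\av{\min(U^2/W^2,1)}
\le\av{\min(\varepsilon^2/W^2,1)}+N\av{|U|^s}W^{-s}.
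\ee
Indeed, the entries larger than $W$ in modulus form a matrix whose rank is at
most their number. The remaining matrix $H'$ has at most $\Tr (H')^2/W^2$
eigenvalues of modulus at least $W$.

\begin{corollary}\label{cor}
Suppose that $\Lambda(1)\le1$, and that $\eta_\pm\in[1/N,1]$ satisfy
$\Lambda(\eta_-)\ge\ell^5$ and $\Lambda(\eta_+)\le\ell^{-2}$. Then almost all
states obey
\be
\frac{N\eta_-}{256\,\ell}\le N^{D_q(\psi)}\le\ell^5N\eta_+
\qquad\text{for all }q\ge1/2.
\ee
\end{corollary}

\emph{Proof.} Take $W=\ell^{1/2}$. The left side of Eq.~(\ref{tight}) tends to
zero, since its second term is at most $\Lambda(1)/W$. By Eq.~(\ref{Lambda})
some $L\in[\eta_-,1]$ has $t(L)\ge\ell^4L/2$, and $t(L)\le\Lambda(1)\le1$. Now
apply (b), (c) and Eq.~(\ref{sandwich}). $\square$

Thus the mini-band width is the scale at which $\Lambda$ crosses unity. If the
crossing is sharp on the scale of powers of $N$, typical states are not
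multifractal for $q\ge1/2$.

As an example take the L\'evy-RP model,
$\Prob(|U|>x)=\min(1,N^{-\gamma}x^{-\mu})$, with $1<\gamma<\mu<2$. For
$\eta\ge2N^{-\gamma/\mu}$, $\Lambda(\eta)$ is of order $N^{1-\gamma}\eta^{1-\mu}$.
Hence almost all states have dimension $(\mu-\gamma)/(\mu-1)$. This proves the
value of $D_1$ predicted in Ref.~\cite{BT}. It excludes, for typical states, the
smaller value of $D_\infty$ proposed there.

\section{Fractal dimension of the support set}\label{sec:D}

We now prove parts (i)--(iii) of Theorem~\ref{main}. Let
\be\label{tangent}
\zeta_s(v)=\zeta(s)+(v-s)\zeta'(s)=\zeta(v)-\frac{p\gamma}4(v-s)^2
\ee
be the tangent to $\zeta$ at $s$, and put $L_s=N^{\zeta'(s)}$. For $0<s\le2$,
\be\label{tLs}
t(L_s)=N^{\zeta_s(2)+o(1)},\qquad t(L_s)/L_s=N^{\zeta_s(1)+o(1)}.
\ee
The upper bound follows from $U^2\le|U|^sL_s^{2-s}$ for $|U|\le L_s$. For the
lower bound, reweight the law of $U$ by $|U|^s$. Then $\ln|U|$ is Gaussian with
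mean $\ln L_s$ and variance $\sigma^2$, so $L_s/e\le|U|\le L_s$ has probability
at least $c/\sigma$.

\emph{Localized phase.} The inequality $\gamma>\gamma_{AT}$ is equivalent to
$\zeta(s)<0$ for some $s\in(0,1)$. Criterion (a) gives (i).

\emph{NEE phase.} Here $p<1$, $\zeta(1)>0$, and $\zeta$ is negative at
$\min(2,1/p)$. By Eq.~(\ref{tight}) we may take $W=\ell^{1/2}$. Define
\be\label{var}
D=1+\min_{1<s\le2}\frac{\zeta(s)}{s-1}<1.
\ee
The derivative of $\zeta(s)/(s-1)$ is $-\zeta_s(1)/(s-1)^2$. The minimum is
therefore attained at
\be
s_*=\min\left(2,\;1+2\sqrt{\zeta(1)/p\gamma}\right),\qquad
\zeta(1)=1-\gamma/\gamma_{AT}.
\ee
For $\gamma\le2$ we have $s_*=2$ and $D=1+\zeta(2)$. For $\gamma>2$ we have
$s_*<2$, $\zeta_{s_*}(1)=0$ and $D=1+\zeta'(s_*)$. These are the two lines of
Eq.~(\ref{D}). In both cases $D>0$ and $D-1=\zeta_{s_*}(2)$.

Since $\Lambda(\eta)\le N^{\zeta(s_*)}\eta^{1-s_*}$, criterion (b) applies with
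$\eta=N^{D-1+\delta}$ for any small $\delta>0$. It gives
$D_{1/2}\le D+\delta+o(1)$.

For $1<s<s_*$ we have $\zeta_s(1)>0$ and $\zeta_s(2)<D-1<0$. By Eq.~(\ref{tLs}),
criterion (c) applies with $L=L_s$ and gives $D_\infty\ge1+\zeta_s(2)-o(1)$.
Letting $s\uparrow s_*$ proves (ii).

To compare with Ref.~\cite{KKAI}, note that $2-\gamma/\gamma_{ET}$ is the right
side of Eq.~(\ref{var}) with the denominator $s-1$ omitted. The two values
coincide only when $s_*=2$.

\emph{Ergodic phase.} Here $\zeta>0$ on $(0,2]$ and
$a=\min(2,2/\sqrt{p\gamma})>1$. Put $b=\zeta(a)/a>0$. By Eq.~(\ref{tight}) we may
take $W=N^{b+\delta}$ for any $\delta>0$. We have $\zeta_a(0)\ge0$, with
equality if $a<2$. Hence $\zeta_a(2)=2b$ and $\zeta_a(1)\ge b$.

For $1<s<a$, Eq.~(\ref{tangent}) then gives $\zeta_s(1)>b$ and $\zeta_s(2)<2b$.
So criterion (c) applies with $L=L_s$ whenever $\delta<\zeta_s(1)-b$. It yields
$D_\infty\ge1+\zeta_s(2)-2b-2\delta-o(1)$. Letting $\delta\downarrow0$ and then
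$s\uparrow a$ proves (iii).

This argument needs $a>1$, that is $p\gamma<4$. Part (iv), proved in
Appendices~\ref{app:levy}--\ref{app:tail}, shows that its conclusion fails for
$p\gamma>4$.

\section{Truncated LN-RP and the return of the NEE phase}\label{sec:tr}

Reference~\cite{KKAI} predicted that cutting the tail of the distribution
restores the NEE phase at $p\ge1$. We can prove this and find the dimension. Let
$p\ge1$ and $0<\gamma_{tr}<\gamma$. Set to zero all entries with
$|U|>N^{-\gamma_{tr}/2}$, and put
\be
D_{tr}=2-\gamma_{tr}-\frac{(\gamma-\gamma_{tr})^2}{4p\gamma}.
\ee

\begin{corollary}
Almost all states of the truncated ensemble are localized on one site if
$D_{tr}<1-\gamma_{tr}/2$. They have dimension $D_{tr}$ if
$1-\gamma_{tr}/2<D_{tr}<1$, and dimension $1$ if $D_{tr}>1$.
\end{corollary}

\emph{Proof.} The cutoff equals $L=L_{s_0}$ with
$s_0=(\gamma-\gamma_{tr})/p\gamma\in(0,1)$. As in Eq.~(\ref{tLs}), the truncated
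law has $N\av{|U|^s}=N^{\zeta_{s_0}(s)+o(1)}$ for $s\ge s_0$. Moreover
$\zeta_{s_0}(2)=D_{tr}-1$ and $\zeta_{s_0}(1)=D_{tr}-1+\gamma_{tr}/2$.

In the first case apply (a) with $s$ close to $1$. In the second,
$0<\zeta_{s_0}(1)<1-\gamma_{tr}/2$, so $D_{tr}>0$. Take $W=\ell^{1/2}$ and apply
(c) at the cutoff, and (b) with $\Lambda(\eta)\le t(L)/\eta$. In the third case
apply (c) with $W=N^\delta t(L)^{1/2}$. $\square$

\section{Conclusion and discussion}

We have established the phase diagram of LN-RP off its transition lines. Typical
NEE states have the single dimension~(\ref{D}) for all $q\ge1/2$. For $\gamma>2$
this dimension lies below the golden-rule estimate, because matrix elements
larger than the mini-band width $\eta$ enter Eq.~(\ref{Lambda}) as $|U|$ rather
than as $U^2/\eta$.

At $p=1$, the value associated in Ref.~\cite{KKAI} with the random regular graph,
almost all states pass directly from dimension one to dimension zero. This
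happens at no other $p$. The NEE phase intervenes for $p<1$, and the coexistence
regime for $p>1$.

Several questions remain open. We have not treated the transition lines
themselves, or $q<1/2$. Our statements allow a vanishing fraction of exceptional
states, which could dominate disorder-averaged moments. In regime (iv) we have
not shown that a single sharp mobility edge separates the two kinds of states.
Finally, we make no claim about the accuracy of the mapping from the random
regular graph to LN-RP.

\appendix

\section{Stability of non-ergodic states}\label{app:up}

Let $G=(H-z)^{-1}$ with $z=E+i\eta$. Let $G^{(I)}$ be the Green's function with
the sites in $I$ removed, extended by zeros. If $u$ is the off-diagonal part of
row $i$, the Schur formula reads
\be\label{schur}
G_{ii}=-\frac1{w_i},\qquad w_i=z-\varepsilon_i+u^TG^{(i)}u,\qquad
y_i\equiv\Im w_i=\eta+u^T(\Im G^{(i)})u.
\ee
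The matrix $\Im G^{(i)}$ is positive semidefinite, with norm at most $1/\eta$.
The width $y_i$ does not depend on $\varepsilon_i$, and
$\Im G_{ii}=y_i|G_{ii}|^2\le1/y_i$. The Ward identity
$\sum_j|G_{ij}|^2=\Im G_{ii}/\eta$ gives
\be\label{remove}
\sum_j|G_{jj}-G^{(i)}_{jj}|=\sum_j\frac{|G_{ij}|^2}{|G_{ii}|}\le\frac1\eta.
\ee
We also use the spectral representation
\be\label{spec}
\Im G_{ii}=\sum_\lambda\frac{\eta\,|\psi_\lambda(i)|^2}{(\lambda-E)^2+\eta^2}.
\ee
It shows that halving $\eta$ changes $\Im G_{ii}$ by a factor between $1/2$
and $2$.

\subsection{Proof of criterion (a)}

This is the fractional moment method of Aizenman and Molchanov~\cite{AM}. At
real $E$ let $\phi=-G^{(i)}(E)u$. Then $\phi(j)=G_{ij}/G_{ii}$ for $j\ne i$, and
$\phi$ does not depend on $\varepsilon_i$. Let
$X_n=\langle\sum_{j\ne i}|\phi(j)|^s\rangle$ for a matrix of size $n\le N$ with
the same laws of entries.

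The average of $|G^{(i)}_{kk}|^s$ over $\varepsilon_k$ is at most $C_s$.
Subadditivity of $x^s$ therefore gives
\be
X_n\le\av{|U|^s}\sum_{k,j}\av{|G^{(i)}_{kj}|^s}
\le C_sN\av{|U|^s}(1+X_{n-1}),\qquad X_1=0.
\ee
Hence $X_N\to0$, uniformly in $E$.

The spectral measure of site $i$, integrated over $\varepsilon_i\in\mathbb R$, is
Lebesgue measure~\cite{SW}. In particular, it almost surely gives no weight to
the eigenvalues of the minor. At any other eigenvalue $E$, one has
$\psi(j)=\psi(i)\phi(j)$. Thus
\be
\frac1N\av{\sum_{|\lambda|<W}\sum_i|\psi_\lambda(i)|^2
\sum_{j\ne i}\left|\frac{\psi_\lambda(j)}{\psi_\lambda(i)}\right|^s}
\le2W\|\rho\|_\infty\sup_EX_N\to0.
\ee
So almost all states with $|\lambda|<W$ have a site $i$ with
$\sum_{j\ne i}|\psi(j)|^s=o(1)$, which implies $\|\psi\|_1=1+o(1)$. Let
$W\to\infty$ slowly and use Eq.~(\ref{tight}). $\square$

\subsection{Proof of criterion (b)}

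The argument is a finite-$N$ form of the stability analysis of
Ref.~\cite{AAT}. Let $m_n=\langle\sqrt{y_i/\eta}\rangle$ for a matrix of size
$n$, so that $m_1=1$. The function $\varphi(x)=\min(x,\sqrt x)$ is concave and
subadditive, and $\sqrt{1+x}\le1+\varphi(x)$. Apply Jensen's inequality to the
signs of the $u_j$ in Eq.~(\ref{schur}). This removes the off-diagonal terms:
\be\label{mn}
m_n\le1+\sum_j\av{\varphi\left(u_j^2\Im G^{(i)}_{jj}/\eta\right)}.
\ee
In any minor, $\Im G_{jj}=y_j/[(\varepsilon_j-x)^2+y_j^2]$, where $x$ and
$y_j\ge\eta\ge1/N$ do not depend on $\varepsilon_j$. Averaging over
$\varepsilon_j$ alone gives
\be\label{epsav}
\av{\Im G_{jj}}_{\varepsilon_j}\le C,\qquad
\av{\sqrt{\Im G_{jj}}}_{\varepsilon_j}\le C\ell\sqrt{y_j}.
\ee
After this average each term of Eq.~(\ref{mn}) is at most
$C\ell\sqrt{y_j/\eta}\,\min(u_j^2/\eta,|u_j|)$. Here $y_j$ belongs to the minor
and is independent of $u_j$. Hence $m_n\le1+C\ell\Lambda(\eta)m_{n-1}$, and
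$m_N\le2$. By Eq.~(\ref{epsav}),
$\langle\sqrt{\Im G_{ii}}\rangle\le C\ell\sqrt\eta$.

Let $\Delta$ be the interval of length $\eta$ centered at $E$, and let $n_\Delta$
count its eigenvalues. By Eq.~(\ref{spec}) and the Cauchy-Schwarz inequality,
\be
\sum_{\lambda\in\Delta}\|\psi_\lambda\|_1\le\sqrt{n_\Delta}\,T_\Delta,\qquad
T_\Delta=\sum_i\sqrt{2\eta\Im G_{ii}},\qquad\av{T_\Delta}\le C\ell N\eta.
\ee
If $n_\Delta\le\ell N\eta$, at most $T_\Delta/\ell^2$ of these states have
$\|\psi\|_1^2>\ell^5N\eta$. Otherwise we discard all of them, and their number is
at most $n_\Delta^2/(\ell N\eta)$.

The Wegner and Minami estimates state that
$\av{n_\Delta}\le C\|\rho\|_\infty N\eta$ and
$\av{n_\Delta(n_\Delta-1)}\le C(\|\rho\|_\infty N\eta)^2$ for any fixed
off-diagonal part~\cite{Minami}. So on average we lose at most $CN\eta/\ell$
states per interval. Summing over $O(W/\eta)$ intervals proves (b). $\square$

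\section{Lower bound on the level width}\label{app:low}

Bounding the quadratic form in Eq.~(\ref{schur}) from below is a standard route
to delocalization~\cite{ESY}, also used for L\'evy matrices~\cite{BG,ALY}. We
need a version that requires no local law. Let $\eta_*$ be the power of $2$ in
$[8\ell^3/N,16\ell^3/N)$. Write $t=t(L)>0$ and $Q=t/(L^2\ell^5)$.

\begin{lemma}\label{width}
Fix $z$ with $\eta\ge\eta_*$. Outside an event of probability $e^{-c\ell^2}$,
\be\label{impl}
\sum_{j:\ \Im G_{jj}\le Q/2}\Im G_{jj}\ge\frac{2N}\ell
\quad\Longrightarrow\quad\max_i\Im G_{ii}\le\frac{4\ell}t.
\ee
\end{lemma}

\emph{Proof.} Fix $i$, and let $A=\Im G^{(i)}$ and $J=\{j\neq i:A_{jj}\le Q\}$.
If $\Im G_{jj}\le Q/2$ and $j\notin J$, then
$\Im G_{jj}\le|G_{jj}-G^{(i)}_{jj}|$. By Eq.~(\ref{remove}), the premise of
Eq.~(\ref{impl}) therefore implies
\be\label{trJ}
\sum_{j\in J}A_{jj}\ge2N/\ell-1/\eta\ge N/\ell.
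\ee
This is a condition on the minor only. We fix a minor that satisfies
$\sum_{j\in J}A_{jj}\ge N/\ell$ and use the randomness of $u$. Put
\be
X=\sum_{j\in J}u_j^2\,\mathbf 1_{|u_j|\le L}\,A^{1/2}e_je_j^TA^{1/2}.
\ee
The terms are independent, positive and of rank at most one, with norm at most
$R=L^2Q=t/\ell^5$. Also $\av{\Tr X}\ge t/\ell$ and
$\|\av X\|\le t/(N\eta)\le t/(8\ell^3)$.

The scalar Chernoff bound gives $\Prob(\Tr X<t/2\ell)\le e^{-\ell^4/8}$. The
matrix Chernoff bound~\cite{Tropp} states that
$\Prob(\|X\|\ge x)\le N(e\|\av X\|/x)^{x/R}$ for $x\ge\|\av X\|$. It gives
$\Prob(\|X\|\ge t/\ell^3)\le Ne^{-\ell^2}$.

Now fix all $|u_j|$ outside these two events, and fix the signs of the entries
that do not appear in $X$. As a function of the remaining signs,
$F=\|A^{1/2}u\|$ is convex, has Lipschitz constant at most $\|X\|^{1/2}$, and
obeys $\av{F^2}\ge\Tr X$. Talagrand's inequality~\cite{Tal} for the median $m$
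reads $\Prob(|F-m|\ge x)\le4e^{-x^2/16\|X\|}$. It implies
\be
m\ge\sqrt{\Tr X}-8\|X\|^{1/2}\ge0.6\sqrt{t/\ell}.
\ee
A second use of it gives $y_i\ge F^2\ge t/4\ell$, except with probability
$e^{-c\ell^2}$. Take a union bound over $i$ and use $\Im G_{ii}\le1/y_i$.
$\square$

\emph{Proof of criterion (c).} Lemma~\ref{width} uses no property of $\rho$, so
we may divide $H$ by $W$ and assume $W=1$. Then $t\le1$, and $t\ge4\ell^3L$ means
$8\ell/t\le Q/2$. By a union bound, Eq.~(\ref{impl}) holds at once for all
$E\in\eta_*\mathbb Z\cap[-1,1)$ and all dyadic $\eta\in[\eta_*,1]$.

Call a dyadic subinterval of $[-1,1)$ of length $\eta\in[\eta_*,1]$ \emph{thin}
if it contains fewer than $4N\eta/\ell$ eigenvalues. Maximal thin intervals are
disjoint, so together they contain at most $8N/\ell$ eigenvalues.

Let $\lambda\in[-1,1)$ be any other eigenvalue, and let $E$ be the left end of
its dyadic interval of length $\eta_*$. Then $\Im\Tr G(E+i\eta)\ge2N/\ell$ on
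every dyadic scale. The bound $\max_i\Im G_{ii}\le4\ell/t$ is trivial at
$\eta=1$. If it holds at $\eta$, then at $\eta/2$ all
$\Im G_{jj}\le8\ell/t\le Q/2$, and Eq.~(\ref{impl}) restores it. So it holds at
$\eta_*$. Equation~(\ref{spec}) now gives
$|\psi_\lambda(i)|^2\le8\ell\eta_*/t\le128\ell^4/Nt$. $\square$

\section{L\'evy limit in the coexistence regime}\label{app:levy}

From now on $4/p<\gamma<4p$. Put $\alpha=2/\sqrt{p\gamma}<1$ and $\beta=\alpha/2$.
Define $\alpha_N>0$ by $Ne^{-\alpha_N^2\sigma^2/2}=\sigma\sqrt{2\pi}$, so that
$\alpha_N\to\alpha$. We divide $H$ by
$B=N^{-\gamma/2}e^{\alpha_N\sigma^2}\to\infty$. The diagonal entries then tend to
zero in probability, and the off-diagonal ones have the density
\be\label{dens}
f_N(u)=\frac{|u|^{-1-\alpha_N}}{2N}\,e^{-\ln^2|u|/2\sigma^2}
\le\frac{|u|^{-1-\alpha_N}}{2N}.
\ee
Let $u_1,\dots,u_N$ be independent with this density. We need four facts.

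(F1) For fixed $m_j$, integrating term by term gives
$\langle\min(1,\sum_ju_j^2|m_j|)\rangle\le\frac CN\sum_j|m_j|^{\alpha_N/2}$.

(F2) If $M$ is fixed, $\sum_{jk}|M_{jk}|^2\le KN/\eta$ and $N\eta\ge1$, then
\be
\Big\langle\min\Big(1,\Big|\sum_{j\ne k}u_ju_kM_{jk}\Big|\Big)\Big\rangle
\le C_K(N\eta)^{-\alpha_N/4}.
\ee
To see this, put $R=(N\eta)^{1/4}$. Some $|u_j|$ exceeds $R$ with probability at
most $CR^{-\alpha_N}$. After truncation at $R$, the root mean square of the sum
is at most $CR^{2-\alpha_N}(K/N\eta)^{1/2}$.

(F3) Let $\mathcal P_K$ be the weakly compact set of probability laws on the
closed upper half-plane with $\langle|g|^{1/2}\rangle\le K$. Let $\{\xi_j\}$ be a
Poisson process on $(0,\infty)$ with intensity $\xi^{-1-\beta}d\xi/2$. If the
empirical laws of $m_1,\dots,m_N$ lie in $\mathcal P_K$ and tend to $\mu$, then
in distribution
\be
\sum_ju_j^2m_j\to\sum_j\xi_jg_j,\qquad g_j\text{ independent with law }\mu.
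\ee
The limiting law is continuous in $\mu\in\mathcal P_K$. Indeed, the terms with
$|u_j|>x$ converge by the Poisson limit theorem. The sum of the others has moment
of order $1/2$ at most $CKx^{1-\alpha_N}$, and the analogous bound holds for the
limit.

(F4) For a function $h\ge0$ with $0<\langle h^\beta\rangle<\infty$, the nonzero
points $\xi_jh(g_j)$ are distributed as $\langle h^\beta\rangle^{1/\beta}\xi_j$.
Their marks $g_j$ are independent of these points and of each other, with the law
$\mu$ reweighted by $h^\beta$. This is a change of variables in the intensity.

The sum $S=\sum_j\xi_j$ is a positive $\beta$-stable variable. All its negative
moments are finite, and its density at $x$ is at most $C/x$.

We also use the weak-type bound for the maximal Cauchy transform~\cite{Garnett}.
For a finite signed measure $m$, the function
$m^*(E)=\sup_{\eta>0}|\int dm(\lambda)/(\lambda-E-i\eta)|$ exceeds $x$ on a set
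of measure at most $C\|m\|/x$. Hence, on any interval $\Delta$,
\be\label{weak}
\frac1{|\Delta|}\int_\Delta\sqrt{m^*(E)}\,dE\le C\sqrt{\|m\|/|\Delta|}.
\ee

Finally, given a random set $\mathcal E$ of energies, we give each state the
weight
\be\label{theta}
\theta_\lambda=\frac1\pi\int_{\mathcal E}
\frac{\eta_*\,dE}{(\lambda-E)^2+\eta_*^2}\in[0,1],\qquad
\sum_\lambda\theta_\lambda=\frac1\pi\int_{\mathcal E}\Im\Tr G(E+i\eta_*)\,dE.
\ee

\section{Ergodic states at the band center}\label{app:center}

Let $\Phi_z(\mu)$ be the law of $-1/(z+\sum_j\xi_jg_j)$ on the Riemann sphere.
The equation $\mu=\Phi_z(\mu)$ is the cavity equation of L\'evy
matrices~\cite{CB,BCC}. Put $Y(\mu)=\langle(\Im g)^\beta\rangle$, which is
continuous on each $\mathcal P_K$, and $Y_0=\langle(2+S)^{-2\beta}\rangle$.

\begin{lemma}\label{gap}
There is $x_0\in(0,1)$ such that for $|E|\le x_0$ and $0\le\eta\le1$, no fixed
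point of $\Phi_z$ in any $\mathcal P_K$ has $Y\in[Y_0/4,Y_0/2]$. At $\eta=1$
every such fixed point has $Y\ge Y_0$.
\end{lemma}

\emph{Proof.} For $\eta=1$ and $|E|\le1$ we have $|g|\le1$. Hence
$\Im g\ge(2+S)^{-2}$ and $Y\ge Y_0$.

Next let $E=0$ and $Y>0$, so that $\Im g>0$ almost surely. We show that $g$ is
purely imaginary. Let $\nu$ be the law of $\tau=\Re g/\Im g$ after reweighting by
$(\Im g)^\beta$. By (F4),
\be
i\eta+\sum_j\xi_jg_j=V(i+T),\qquad V=\eta+Y^{1/\beta}S,\qquad
T=\sum_j\omega_j\tau_j
\ee
in law. Here $\omega_j=Y^{1/\beta}\xi_j/V$, $\sum_j\omega_j\le1$, and the $\tau_j$
are independent samples of $\nu$. The new $g$ equals $(i-T)/[V(1+T^2)]$.
Therefore
\be\label{nu}
\int h\,d\nu=\frac{\av{h(-T)(1+T^2)^{-\beta}}'}{\av{(1+T^2)^{-\beta}}'},
\ee
where the prime denotes reweighting by $V^{-\beta}$. This reweighting does not
affect the $\tau_j$.

By Eq.~(\ref{nu}), $\nu$ has a finite moment of order $2\beta$. For $m>\beta$, the
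Mecke formula for Poisson processes gives
\be
\Big\langle\sum_j\omega_j^m\Big\rangle'\le
C\int_0^\infty\av{\Big(\frac x{x+S}\Big)^mS^{-\beta}}\frac{dx}{x^{1+\beta}}
\le C_m\langle S^{-2\beta}\rangle<\infty.
\ee
So if $\nu$ has a moment of order $m\in(\beta,1]$, then so does $T$, and by
Eq.~(\ref{nu}) $\nu$ has one of order $m+2\beta$. Iterating gives
$\int|\tau|d\nu<\infty$.

The factor $(1+T^2)^{-\beta}$ decreases with $|T|$, so
\be
\int|\tau|\,d\nu\le\av{|T|}'\le\Big\langle\sum_j\omega_j|\tau_j|\Big\rangle'
\le\int|\tau|\,d\nu.
\ee
Equality in the middle forces $\nu$ to live on one closed half-line. By
Eq.~(\ref{nu}) it then lives on the opposite one too, so $\tau=0$. Consequently
$Y=\langle(\eta+Y^{1/\beta}S)^{-\beta}\rangle$. Either $Y>1$ or
$Y\ge\langle(1+S)^{-\beta}\rangle$, and in both cases $Y\ge Y_0$.

Finally, any fixed point with $Y\ge Y_0/4$ obeys $|g|\le C/S$ in law. All such
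fixed points therefore lie in one compact set $\mathcal P_{K_0}$. If no $x_0$
existed, a limit would give a fixed point at $E=0$ with $Y\in[Y_0/4,Y_0/2]$,
which we have excluded. $\square$

Let $\mu_z$ be the empirical law of the $G_{jj}(z)$, and put
$d(z)=\frac1N\sum_j(|G_{jj}|^{1/2}+\Im G_{jj})$. Let $\operatorname{dist}$ be the
Wasserstein-1 distance for the chordal metric.

\begin{lemma}\label{lln}
Fix $K,\delta>0$. For large $N$, uniformly in $|E|\le1$ and $\eta_*\le\eta\le1$,
\be
\Prob\big[d(z)\le K,\ \operatorname{dist}(\mu_z,\Phi_z(\mu_z))>\delta\big]
\le C(N\eta)^{-c}.
\ee
\end{lemma}

\emph{Proof.} By taking a finite net, it suffices to test one real Lipschitz
function $f$ on the sphere. It obeys $|f(-1/w)-f(-1/w')|\le C\min(1,|w-w'|)$. Let
$F(M)$ be the average of $f(-1/(z-\varepsilon+\sum_ju_j^2M_{jj}))$ over fresh
copies of $\varepsilon$ and $u$. By (F3) and compactness,
$F(G)-\int f\,d\Phi_z(\mu_z)\to0$ uniformly on $\{d\le K\}$.

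Put $X_i=f(G_{ii})-F(G)$. Let $\chi\in[0,1]$ be a Lipschitz function of $d$, equal
to $1$ for $d\le K$ and to $0$ for $d\ge K+1$. In $\av{\chi X_1X_2}$, replace $G$
by $G^{(12)}$ inside $\chi$ and $F$. For $i=1,2$, also replace $w_i$ by
$z-\varepsilon_i+\sum_jH_{ij}^2G^{(12)}_{jj}$.

By (F2) and the Ward identity, dropping the off-diagonal terms of $w_i$ costs
$C(N\eta)^{-c}$. By Eq.~(\ref{remove}), (F1) and Jensen's inequality, the other
replacements cost the same. Given the minor, the new $X_1$ and $X_2$ are
independent and centered. Hence
$\langle\chi\,(N^{-1}\sum_iX_i)^2\rangle\le C(N\eta)^{-c}$, and Chebyshev's
inequality applies. $\square$

\emph{Proof of the first claim in Theorem~\ref{main}(iv).} Apply Eq.~(\ref{weak})
to the local spectral measures and to their mean. For $K$ large, the energies
$|E|\le x_0$ with $\sup_\eta d\le K$ then always have measure at least $x_0$.

On $\mathcal P_K$, the pairs $(z,\mu)$ with $|E|\le x_0$, $0\le\eta\le1$ and
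$Y\in[Y_0/4,Y_0/2]$ form a compact set. So do those with $\eta=1$ and
$Y\le Y_0/2$. By Lemma~\ref{gap}, $\operatorname{dist}(\mu,\Phi_z(\mu))$ is
bounded away from zero on both sets.

For each $E$, the errors in Lemma~\ref{lln} sum to $o(1)$ over dyadic
$\eta\ge\eta_*$. Outside this event, $\sup_\eta d\le K$ implies that $Y(\mu_z)$
starts above $Y_0/2$ and avoids $[Y_0/4,Y_0/2]$. Halving $\eta$ reduces $Y$ by a
factor smaller than $2$, so $Y$ cannot jump over this interval. Thus $Y>Y_0/2$
at $\eta_*$.

Take $L=\ell^{-6/\alpha}$. By Eq.~(\ref{dens}), $t=L^{2-\alpha+o(1)}$ and
$Q=\ell^{1+o(1)}$. Let $\mathcal E$ be the set of $|E|\le x_0$ for which
$d\le K$, $Y>Y_0/2$ and Eq.~(\ref{impl}) all hold at $\eta_*$. Its mean measure
is at least $x_0-o(1)$.

For $E\in\mathcal E$, the sites with $\Im G_{jj}>Q/2$ contribute at most
$K(Q/2)^{\beta-1}=o(1)$ to $Y$. By Jensen's inequality, the sum in
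Eq.~(\ref{impl}) is then at least $cN$. Hence $\max_i\Im G_{ii}\le\ell^C$ on
$\mathcal E$, and $\langle\sum_\lambda\theta_\lambda\rangle\ge cN$.

So on average at least $cN/2$ states have $\theta_\lambda\ge c/2$. Each of them
lies within $C\eta_*$ of $\mathcal E$, and Eq.~(\ref{spec}) gives
$\|\psi\|_\infty^2\le\ell^{C'}/N$. $\square$

\section{States of dimension zero}\label{app:tail}

We use fractional moments of $\Im G_{ii}$ as in Ref.~\cite{BG}. They are weighted
by a power of $|G_{ii}|$, an idea used on the limiting tree in Ref.~\cite{ABL}.
At finite $N$ we must in addition control loops.

Take $\eta=\eta_*$ and $E\in[E_0,2E_0]$, where $E_0$ is a large constant. Define
\be
d_I=\frac1N\sum_j\left(|1+EG^{(I)}_{jj}|^{1/2}+\Im G^{(I)}_{jj}\right).
\ee
By Eq.~(\ref{remove}), removing one more site changes $d_I$ by at most
$\kappa=C(E_0)\ell^{-3/2}$.

\begin{lemma}\label{row}
Suppose $d_I\le1/10$. Let $M=G^{(I)}$, possibly with one further row and column
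set to zero, and let $w=z-\varepsilon+u^TMu$ with fresh $\varepsilon,u$. Fix
$s\in(0,1)$. If $E_0$ is large and $N\ge N_0(E_0,s)$, then
\be
\av{|w|^{-s}}\le C_sE_0^{-s},\qquad\av{\Im(-1/w)}\ge c(E_0)>0,
\ee
where $C_s$ does not depend on $E_0$.
\end{lemma}

\emph{Proof.} The set $J=\{j:|1+EM_{jj}|\le1/4\}$ has at least $3N/4$ elements.
Also $\sum_{jk}|M_{jk}|^2\le N/\eta=o(N^2)$, and the empirical law of the
$M_{jj}$ lies in $\mathcal P_2$.

\emph{Uniform integrability.} Call $j$ and $k$ partners if $|M_{jk}|\le1/4E$. All
but $o(N^2)$ pairs are partners. So there are disjoint $J_1,J_2\subset J$ with
$|J_1|\ge N/4$, such that each $j\in J_1$ has at least $N/4$ partners in $J_2$.

For such a pair, $\Re w$ is a quadratic polynomial in $(u_j,u_k)$ whose quadratic
part is at most $-(u_j^2+u_k^2)/2E$. The set $\{|\Re w|\le x\}$ lies between two
ellipses and has area at most $4\pi Ex$.

Sum over the index $j$ that maximizes $|u_j|$ in $J_1$, and over its partner
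$k\in J_2$ that maximizes $|u_k|$. Let $R_j$ and $R_{jk}$ be the largest moduli
among their respective competitors. By Eq.~(\ref{dens}),
\be\label{ui}
\Prob(|\Re w|\le x)\le\frac{\pi Ex}{N^2}\sum_{j,k}
\av{(R_jR_{jk})^{-1-\alpha_N}}\le CEx.
\ee
For the last step, each $R$ is a maximum of at least $N/5$ entries. By
Eq.~(\ref{dens}), $\Prob(R<x)\le\exp(-cx^{-\alpha_N/2})$ for
$e^{-\alpha_N\sigma^2}\le x\le1$. Smaller values of $R$ are negligible by the
Cauchy-Schwarz inequality, because negative moments of one entry are polynomial
in $N$. So each fixed negative moment of $R$ is bounded.

\emph{Upper bound.} Take any sequence of admissible $M$ and $E$. By (F2)--(F4),
along a subsequence $\Re w\to E+a_+S_+-a_-S_-$ in law. Here $a_\pm\ge0$, and
$S_\pm$ are independent copies of $S$. Whatever $a_->0$ is, the density of
$a_-S_-$ on $[E/2,\infty)$ is at most $C/E$. So the limit lies in $[-x,x]$ with
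probability at most $Cx/E$, and this is also true if $a_-=0$. By Eq.~(\ref{ui})
the moments $\av{|\Re w|^{-s}}$ converge. This proves the first claim.

\emph{Lower bound.} For $j\in J$ write $w=w_0+2b_ju_j+M_{jj}u_j^2$, where $w_0$
and $b_j=\sum_{k\ne j}M_{jk}u_k$ do not involve $u_j$. Let $\Omega_j$ be the
event
\be
\max_{k\ne j}|u_k|\le1,\qquad|w_0-E|\le E/4,\qquad|b_j|\le1/10.
\ee
The first condition has probability at least $e^{-1/\alpha}-o(1)$. By (F1) and
(F2), the second fails with probability at most $CE_0^{-\beta}+o(1)$. Given the
first, $\av{|b_j|^2}\le\frac CN\sum_k|M_{jk}|^2$, which is $o(1)$ for all but
$o(N)$ indices. Thus $\Prob(\Omega_j)\ge c$ for at least $N/2$ indices $j\in J$.

On $\Omega_j$, $\Re w$ is positive at $u_j=E/2$ and negative at $u_j=2E$. At a
point $x_1$ in between, $w=ih$ with $0<h\le7E$. On $[E/2,3E]$ we have
$|\partial w/\partial u_j|\le8$. Hence $\Im(-1/w)\ge2/9h$ on $[x_1,x_1+h/16]$,
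and
\be
\int_{E/2}^{3E}\Im(-1/w)\,du_j\ge1/72.
\ee
On this interval $f_N\ge c(E_0)/N$. The events $\Omega_j\cap\{u_j\ge E/2\}$ are
disjoint, and summing over $j$ proves the second claim. $\square$

\begin{lemma}\label{poly}
Let $0<b<1$ and $b/2<s<1$. Let $P$ be a complex quadratic polynomial with leading
coefficient $P_2$ and critical point $x_c$. Then, with $C$ locally uniform in
$(b,s)$,
\be
\int_{\mathbb R}|x|^{b-1}|P(x)|^{-s}dx\le
C|P_2|^{-b/2}\left(|P(0)|^{b/2-s}+|P(x_c)|^{b/2-s}\right).
\ee
\end{lemma}

\emph{Proof.} Rescale $x$ and $P$ so that $|P_2|=1$ and
$\min(|P(0)|,|P(x_c)|)=1$. The roots then have product of modulus at least $1$
and distance $a\ge2$. It follows that each has modulus at least $2/3a$.

Let $V(h)$ be the measure of $\{|P|\le h\}$ under $|x|^{b-1}dx$. This set lies in
two intervals of length $2\sqrt h$, so $V(h)\le Ch^{b/2}$. For $h\le1/4$, its
points are within $2h/a$ of a root, and hence have $|x|\ge1/6a$. In that range
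$V(h)\le C(h/a)a^{1-b}\le Ch$. Thus $s\int_0^\infty h^{-s-1}V(h)\,dh\le C$.
$\square$

\emph{Proof of the second claim in Theorem~\ref{main}(iv).} Put $b=1-\alpha_N$
and $r=1-b/2$. For $|I|=k$ and $i\notin I$ define
\be
Z_k(s)=\av{\mathbf 1(d_I\le1/20+k\kappa)\;y_i^{1/2}\,|G^{(I)}_{ii}|^s},
\ee
where $y_i$ is the width in the system with $I$ removed. Let $M=G^{(Ii)}$. The
triangle inequality in Eq.~(\ref{schur}) gives
\be
y_i^{1/2}\le\eta^{1/2}+\sum_j|u_j|\,(\Im M_{jj})^{1/2}.
\ee

As a function of $u_j$, $w_i$ is a quadratic polynomial with leading coefficient
$M_{jj}$. Its value at $u_j=0$ has the form considered in Lemma~\ref{row}. Its
critical value is $z-\varepsilon_i+u^TG^{(Iij)}u$, because
$G^{(Iij)}_{mn}=M_{mn}-M_{mj}M_{jn}/M_{jj}$. So this value has that form too.

For $k\le3\ell$, the indicator implies $d_{Ii}\le1/20+(k+1)\kappa$. This condition
does not involve row $i$, and it implies $d_{Ii},d_{Iij}\le1/10$. We integrate
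over $u_j$ with Eq.~(\ref{dens}) and Lemma~\ref{poly}, and over the rest of row
$i$ with Lemma~\ref{row}. Since
$(\Im M_{jj})^{1/2}|M_{jj}|^{-b/2}=y_j^{1/2}|M_{jj}|^r$, we obtain
\be\label{rec}
Z_k(s)\le C_s\eta^{1/2}+C_sE_0^{\,b/2-s}\,Z_{k+1}(r)\qquad(r\le s<1).
\ee
The $N$-dependent exponents cause no difficulty, since by Jensen's inequality
Lemma~\ref{row} for one exponent implies it for all smaller ones.

For $s=r$ the coefficient in Eq.~(\ref{rec}) is $CE_0^{-\alpha_N}$. We fix $E_0$
so large that it is below $1/2$. Trivially $Z_k(r)\le\eta^{1/2-r}\le N^{1/2}$.
Iterating up to $k=\lfloor3\ell\rfloor$ therefore gives $Z_1(r)\le C\eta^{1/2}$.
One more use of Eq.~(\ref{rec}), together with $|G_{ii}|\le1/\eta\le N$, yields
for each fixed $s<1$ close to $1$
\be\label{half}
\av{\mathbf 1(d_\emptyset\le1/20)\sqrt{\Im G_{ii}}}\le C_s\,\eta^{1/2}N^{1-s}.
\ee

Let $\mathcal E=\{E\in[E_0,2E_0]:d_\emptyset\le1/20\}$. We check that this set
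carries a finite fraction of the states. The function $1+zG_{jj}$ is the Cauchy
transform of a measure of total variation at most $h_j=\|He_j\|$, and $h_j$ is
tight by (F1). Apply Eq.~(\ref{weak}) to this function and to $G_{jj}$. The
average of $\av{d_\emptyset}$ over $E$ is then at most
\be
C\av{\min(1,h_1/E_0)^{1/2}}+\pi/E_0+o(1),
\ee
which is below $1/80$ if $E_0$ was chosen large enough. So
$d_\emptyset\le1/40$ has probability at least $1/2$ on average over $E$. Now
\be
\{d_\emptyset\le1/40\}\subset\{d_{\{i\}}\le1/30\}\subset\{d_\emptyset\le1/20\},
\ee
and the middle event does not involve row $i$. The lower bound of
Lemma~\ref{row} and Eq.~(\ref{theta}) give
$\langle\sum_\lambda\theta_\lambda\rangle\ge cN$.

On the other hand, $\Im\Tr G\le N$ on $\mathcal E$. By Eq.~(\ref{spec}), the
Cauchy-Schwarz inequality and Eq.~(\ref{half}),
\be
\Big\langle\sum_\lambda\theta_\lambda\|\psi_\lambda\|_1\Big\rangle
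\le\frac1\pi\Big\langle\int_{\mathcal E}\sqrt{\Im\Tr G}\,
\sum_i\sqrt{\Im G_{ii}}\;dE\Big\rangle\le C_s\,\ell^{3/2}N^{2-s}.
\ee
Take $s=1-\delta/2$ with $\delta$ small. The states with $\|\psi\|_1>N^\delta$
then have total mean weight $o(N)$. Since $\theta_\lambda\le1$, on average at
least $(c-o(1))N$ states obey $\|\psi\|_1\le N^\delta$, with $c$ independent of
$\delta$. $\square$

\end{document}
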